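# Three-dimensional space from the emergence of orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsson has proposed that the orientation of space emerges from individual quantum interactions, with spin 1/2 as the candidate carrier in $D=4$. We determine when this can happen, without assuming a space in advance. The interactions are rotation invariant and take place on an arbitrary network of bounded degree and finite asymptotic dimension. We prove that they can bring neighbouring spinor frames into arbitrarily close agreement, in a time independent of the tolerated probability of failure, if and only if the asymptotic dimension is at most three. The threshold is the same for frames with any number $n\ge3$ of axes, and it is one for $n=2$. Three is therefore the only dimension above one in which a network can acquire frames with as many axes as it has dimensions. In that case spin 1/2 quanta suffice.

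## 1. Introduction

If space is built from individual quantum interactions, two of its properties need an explanation. Neighbouring systems agree on directions, and the pattern of neighbours looks three-dimensional from afar. Karlsson [1] addressed the first property. She argued that orientation requires correlations which encode a scalar product, and named spin 1/2 as the candidate in $D=4$. She also conjectured that repeated entangling processes produce an orientation which varies smoothly over large distances. The dimension is an input to that discussion, and the conjecture is left open. Our objective is to give the conjecture a precise form and to decide it. The outcome is that the two properties are linked.

Relations between spin and three dimensions have a long history. Penrose recovered Euclidean angles from spin networks [2], and Szabados extended this approach [3]. Müller and Masanes [4] and Dakić and Brukner [5] singled out three dimensions by postulates on elementary carriers of direction; see also [6]. These arguments concern the space of directions. They do not constrain the large-scale pattern of interactions.

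On a given Euclidean background, the obstacles to smooth order are topological defects. Kibble's causality argument [7] estimates their number, and a conjectured anomaly [8] expresses the difficulty of having disorder without them. Variables in a covering space are known to allow disordered phases without string defects [9]. We have no background, and use instead Gromov's asymptotic dimension [10, 11], which is defined for every network and has been applied to spin systems in [12].

Our key finding is that orientation can emerge exactly when this dimension is at most three (§2). To our knowledge, no criterion of this kind was known for general networks. Necessity follows from comparing a process with a slowly twisted copy of itself (§3) and turning the comparison into a bound on the dimension (§4). Sufficiency is an explicit construction (§5), and the consequences for the scenario of [1] are drawn in §6.

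The slow twist goes back to Lieb, Schultz and Mattis [13]. Local lemmas and cluster expansions have been applied to shallow circuits in [14–16]. The closest in method is the work of Yi, Liu and Li [16], who connect the Lovász local lemma with constraints of Lieb–Schultz–Mattis type. What we need in addition is a local lemma for two complementary experiments. In §4 we adapt ideas of Dranishnikov [17] and of Dydak and Mitra [18] on maps to spheres.

Note that we work within ordinary quantum mechanics. We do not use the reinterpretation of Bell's theorem proposed in [1], and we do not discuss metrics or the emergence of time.

## 2. Interactions & dimension

A *network* is a countable graph $X$ with all degrees at most $\nu$, where $\nu\ge2$. Its edges record which sites may interact, and distance is counted along edges. It need not be connected, so a sequence of growing finite networks is covered by taking their disjoint union.

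The *$r$-components* of a set $U\subset X$ are the classes of sites joined by chains in $U$ with steps of length at most $r$. One writes $\operatorname{asdim}X\le m$ if, for every $r$, the network is covered by $m+1$ sets whose $r$-components have uniformly bounded diameter. For example, $\operatorname{asdim}\mathbb Z^d=d$. Every connected network of polynomial volume growth has finite asymptotic dimension [19].

Let $G$ be a compact connected Lie group of rotations. Frames take values in a group $\bar G$, which is $G$ or its quotient by a finite central subgroup, with a bi-invariant Riemannian distance $\rho$. The main case is $G=\bar G=\mathrm{Spin}(n)$. A frame is then a set of $n$ orthonormal axes together with the sign that distinguishes a rotation by $2\pi$ from one by $4\pi$. No relation between $n$ and the network is assumed.

A *process of depth $T$* consists of the following.

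1. Each site $x$ has a finite-dimensional Hilbert space $\mathcal H_x$ with a unitary representation $\pi_x$ of $G$. Only finitely many inequivalent $\pi_x$ occur. The initial state is a product $\Omega=\bigotimes_x\Omega_x$ of invariant unit vectors.
2. There are $T$ layers of unitary gates, each layer acting on disjoint edges. A gate on the edge $xy$ commutes with $\pi_x(g)\otimes\pi_y(g)$ for all $g\in G$.
3. Each site finally measures a POVM $E_x$ with outcome $F_x\in\bar G$. It is covariant: $\pi_x(g)E_x(S)\pi_x(g)^\dagger=E_x(gS)$.

All of these choices may vary from place to place. Invariant mixed initial states and invariant couplings to local environments are included by purification.

The failure probability of a process at tolerance $\epsilon$ is
$$
p(\epsilon)=\sup_{\text{edges }xy}\Pr\big[\rho(F_x,F_y)>\epsilon\big].
$$
We say that *orientation emerges* on $X$ if, for every $\epsilon>0$, there is a depth $T$ at which $p(\epsilon)$ can be made arbitrarily small. Closer agreement may thus take longer, but defects must be removable in a fixed time by using larger carriers. We show in §6 that mere dilution of defects over time says nothing about the dimension.

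Put
$$
M=2\nu^{2T+2},\qquad p_0(\nu,T)=\tfrac12\big(9M^22^M\big)^{-2M}. \tag{1}
$$

**Theorem.** *Let $X$ be a network of finite asymptotic dimension, and let $G=\bar G=\mathrm{Spin}(n)$. Put $k=3$ if $n\ge3$, and $k=1$ if $n=2$.*

*(a) If $\operatorname{asdim}X\le k$, orientation emerges. For $n=3$, each $\mathcal H_x$ can be taken to be a tensor power of $\mathbb C\oplus\mathbb C^2$, a mode which is empty or holds one spin 1/2.*

*(b) If $\operatorname{asdim}X>k$, there is an $\epsilon_0>0$ such that every process, of any depth $T$, has $p(\epsilon_0)>p_0(\nu,T)$. In particular, orientation does not emerge.*

The bound in (b) is very small, but it does not depend on the number or the spins of the carriers.

The value of $k$ comes from two properties of $G=\mathrm{Spin}(n)$:
$$
\pi_i(G)=0\quad\text{for } i<k, \tag{2}
$$
$$
H^k(G;\mathbb Z)\to H^k(S^k;\mathbb Z)\ \text{ is onto, for a subgroup } S^k\subset G. \tag{3}
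$$
The first is standard. In the second, $S^k=G$ for $n=2,3$, and $S^3$ is one factor of $\mathrm{Spin}(4)=S^3\times S^3$. For $n\ge5$, use the chain
$$
S^3=Sp(1)\subset Sp(2)=\mathrm{Spin}(5)\subset\mathrm{Spin}(6)\subset\cdots.
$$
The successive quotients $S^7,S^5,S^6,\dots$ are 4-connected, so each inclusion induces an isomorphism on $H^3$.

Both halves of the proof use coarse coordinates on the network. The *variation* of a map from $X$ to a metric space is the supremum of the distances between its values at neighbouring sites. Let $\Delta^m$ be the simplex of probability vectors $(t_0,\dots,t_m)$, with the $\ell^1$ metric. The *cells of colour $c$* of a map $t:X\to\Delta^m$ are the connected components of the subgraph $\{t_c>0\}$. We call $t$ an *$m$-chart* if its cells have uniformly bounded diameter.

If $\operatorname{asdim}X\le m$, there are $m$-charts of arbitrarily small variation. Indeed, take a cover $U_0,\dots,U_m$ with uniformly bounded $3r$-components, and set
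$$
t_c(x)=\frac{a_c(x)}{\sum_{c'}a_{c'}(x)},\qquad a_c(x)=\max\Big\{0,\,1-\frac{\operatorname{dist}(x,U_c)}r\Big\}. \tag{4}
$$
The denominator is at least one, so the variation is at most $2(m+1)/r$. Each cell of colour $c$ lies within distance $r$ of a single $3r$-component of $U_c$.

## 3. Beyond a single experiment

We will compare two experiments which coincide in one region and differ elsewhere. We need a flawless outcome of each, with the two outcomes equal in the common region. The ordinary local lemma gives the outcomes separately. It does not apply to both at once, since the observables of the two experiments need not commute. We therefore estimate an amplitude in place of a probability.

**Lemma 1.** *Consider two circuits of depth $T$ on $X$, with the same initial product vector and the same single-site POVMs with values in $\bar G$. No symmetry is assumed. Let $A\subset X$, and suppose the gates coincide inside the ball of radius $T$ around each site of $A$.*

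*For each edge $e=xy$, let $C_e,C'_e\subset\bar G^2$ be closed. Suppose the outcomes at $x,y$ lie in $C_e$ in the first experiment, and in $C'_e$ in the second, each with probability at least $1-2p_0(\nu,T)$.*

*Then there are maps $F,F':X\to\bar G$, equal on $A$, such that $(F_x,F_y)\in C_e$ and $(F'_x,F'_y)\in C'_e$ for every edge.*

*Proof.* By compactness it suffices to satisfy the conditions on a finite set $S_0$ of edges. We keep only the sites within distance $T$ of $S_0$ and the gates between them.

By Naimark's theorem we may enlarge each site's Hilbert space so that its measurement is projective. Each gate is extended by the identity on the orthogonal complement of its original domain. This changes no probabilities.

Let $\Pi_e$ be the Heisenberg-picture projection onto a violation of $C_e$ in the first experiment, and define $\Pi'_e$ in the same way for the second. The $\Pi_e$ commute among themselves, and so do the $\Pi'_e$. Both act within distance $T$ of $e$. Call two edges *near* if these neighbourhoods meet. Each edge is near at most $M$ edges, itself included.

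For $S\subset S_0$, define
$$
Z(S)=\Big\langle\prod_{e\in S}(1-\Pi_e)\,\Omega,\ \prod_{e\in S}(1-\Pi'_e)\,\Omega\Big\rangle=\sum_{\kappa\subset S}w(\kappa),
$$
where, with $\Pi_\alpha=\prod_{e\in\alpha}\Pi_e$,
$$
w(\kappa)=\sum_{\alpha\cup\beta=\kappa}(-1)^{|\alpha|+|\beta|}\langle\Pi_\alpha\Omega,\Pi'_\beta\Omega\rangle .
$$
Since $\Omega$ is a product vector, $w(\kappa)$ factorizes over the components of $\kappa$ under nearness.

Every $\alpha$ contains at least $|\alpha|/M$ edges of which no two are near. Hence $\|\Pi_\alpha\Omega\|^2\le(2p_0)^{|\alpha|/M}$, and likewise for $\Pi'_\beta$. The Cauchy–Schwarz inequality and (1) give
$$
|w(\kappa)|\le3^{|\kappa|}(2p_0)^{|\kappa|/2M}=\big(3M^22^M\big)^{-|\kappa|}. \tag{5}
$$

We now use the usual induction for polymer models [20] to show that
$$
|Z(S)|\ge\tfrac12|Z(S\setminus e)|\qquad\text{for all } e\in S\subset S_0. \tag{6}
$$
Let $N(\kappa)$ be the set of edges near some edge of $\kappa$. Separating out the component which contains $e$ gives
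$$
Z(S)=Z(S\setminus e)+\sum_{\substack{e\in\kappa\subset S\\ \kappa\text{ connected}}}w(\kappa)\,Z\big(S\setminus N(\kappa)\big).
$$
By (6) for smaller sets, $|Z(S\setminus N(\kappa))|\le2^{M|\kappa|}|Z(S\setminus e)|$. At most $M^{2j}$ connected sets of size $j$ contain $e$, since each is traced out by a walk around a spanning tree. By (5), the sum has modulus at most
$$
\sum_{j\ge1}3^{-j}|Z(S\setminus e)|=\tfrac12|Z(S\setminus e)|.
$$
This proves (6). As $Z(\emptyset)=1$, it follows that $Z(S_0)\ne0$.

Let $A_0$ be the set of endpoints of $S_0$ which lie in $A$. The joint measurement on $A_0$ is represented, in the Heisenberg picture, by the same projection-valued measure $Q$ in both experiments. Let $K\subset\bar G^{A_0}$ be the compact set of restrictions of configurations satisfying $C_e$ for all $e\in S_0$, and define $K'$ similarly. Then
$$
\prod_{e\in S_0}(1-\Pi_e)\le Q(K),\qquad\prod_{e\in S_0}(1-\Pi'_e)\le Q(K').
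$$
If $K$ and $K'$ were disjoint, $Z(S_0)$ would vanish. A common element gives the required configurations. ∎

Rotation invariance supplies the second experiment.

**Lemma 2.** *Suppose a process of depth $T$ on a network $X$ has $p(\epsilon)\le p_0(\nu,T)$. Let $\iota:S^i\to G$ be continuous. Then there is a $\delta>0$ with the following property. For every $q:X\to\mathbb R^{i+1}$ of variation at most $\delta$, there is a map $f:X\to\bar G$ of variation at most $2\epsilon$ such that*
$$
f(x)=\iota\big(q(x)/|q(x)|\big)\ \text{ in }\bar G,\qquad\text{whenever }|q(x)|\ge1 .
$$

*Proof.* Call a site *outer* if $|q(x)|\ge1/2$, and call an edge outer if both its ends are. Put $\gamma_x=\iota(q(x)/|q(x)|)$ at outer sites and $\gamma_x=1$ elsewhere. For a gate $V$ on $xy$, write $\Gamma=\pi_x(\gamma_x)\otimes\pi_y(\gamma_y)$. Define two further circuits by
$$
\tilde V=\begin{cases}\Gamma V\Gamma^\dagger&\text{on outer edges},\\ V&\text{on other edges},\end{cases}
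\qquad\qquad V'=\Gamma^\dagger\tilde V\Gamma . \tag{7}
$$

Since $V$ commutes with $\pi_x(\gamma_y)\otimes\pi_y(\gamma_y)$, we have
$$
\Gamma V\Gamma^\dagger=\pi_x(\gamma_x\gamma_y^{-1})\,V\,\pi_x(\gamma_x\gamma_y^{-1})^\dagger .
$$
On outer edges, $\gamma_x\gamma_y^{-1}\to1$ as $\delta\to0$, uniformly in $q$ and in the edge. Only finitely many representations occur, so $\|\tilde V-V\|\to0$ uniformly. The outcomes on one edge depend on at most $TM$ gates. For small enough $\delta$, the circuit $\tilde V$ therefore has failure probability at most $2p_0$ at tolerance $\epsilon$.

The circuit $V'$ is obtained from $\tilde V$ by a separate rotation at each site. The vectors $\Omega_x$ are invariant and the POVMs are covariant. Hence, if $(F'_x)$ are the outcomes of $V'$, then $(\gamma_xF'_x)$ is distributed as the outcomes of $\tilde V$.

Moreover, $V'=V$ on outer edges. If $\delta T\le1/2$, these include all edges inside the balls of radius $T$ around $A=\{|q|\ge1\}$. Lemma 1, applied to $V$ and $V'$, gives maps $F,F'$ which are equal on $A$ and satisfy
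$$
\rho(F_x,F_y)\le\epsilon,\qquad\rho(\gamma_xF'_x,\gamma_yF'_y)\le\epsilon
$$
on every edge. Set $f(x)=\gamma_xF'_xF_x^{-1}$. By bi-invariance its variation is at most $2\epsilon$, and it equals $\gamma_x$ on $A$. ∎

## 4. Dimension from orientation

Lemma 2 fills in the core of a defect with a slowly varying field. We now show that this is incompatible with a dimension above $k$, which proves part (b) of the theorem.

Suppose that $m=\operatorname{asdim}X>k$ and that (b) fails. Then for every $\epsilon>0$ some process, of some depth $T$, has $p(\epsilon)\le p_0(\nu,T)$. We will deduce that $\operatorname{asdim}X\le m-1$.

Call a sequence of maps from $X$ to a compact metric space *slow* if their variations tend to zero. Slowness is preserved by pairing two sequences and by composing with a fixed continuous map. We suppress the index of the sequence and pass to subsequences when needed.

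Take a slow sequence of $m$-charts $t$. Identify $\Delta^m$ homeomorphically with the unit ball in $\mathbb R^{k+1}\times\mathbb R^l$, where $l=m-k-1\ge0$, and write $t=(q,z)$. Apply Lemma 2 to $2q$, with $\iota$ the inclusion in (3) and with $\epsilon\to0$. This gives a slow sequence $f:X\to G$ with
$$
f=q/|q|\qquad\text{wherever }|q|\ge\tfrac12 . \tag{8}
$$
The aim is to push the charts into the boundary of the ball.

*Step 1: a map to a fixed complex.* Let $L$ be $G\times B^l$ with each $G\times\{z\}$, $|z|=1$, collapsed to a point. This is the $l$-fold suspension of $G$, and $L=G$ if $l=0$. The image of $S^k\times B^l$ in $L$ is identified with the boundary sphere $S^{m-1}$ by
$$
[v,z]\mapsto\big(\sqrt{1-|z|^2}\,v,\ z\big).
$$
Triangulate $L$ so that $S^{m-1}$ is a subcomplex whose simplices have Euclidean diameter at most $1/4$.

By (3) and the suspension isomorphism, $H^{m-1}(L;\mathbb Z)\to H^{m-1}(S^{m-1};\mathbb Z)$ is onto. Hopf's extension theorem [21] states that a map to $S^{m-1}$ from a subcomplex of a complex of dimension at most $m$ extends whenever the pull-back of the fundamental cohomology class extends. Applied to the identity of $S^{m-1}$, it gives a retraction
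$$
R:L^{(m)}\to S^{m-1}
$$
of the $m$-skeleton.

Define the slow sequence
$$
h=\big[\,f,\ 2z/\max(1,2|z|)\,\big]:X\to L.
$$
We claim that
$$
h\in S^{m-1}\quad\text{and}\quad h\cdot t\ge\tfrac12\qquad\text{wherever }|t|\ge\tfrac34 . \tag{9}
$$
If $|z|\ge1/2$, then $h=(0,z/|z|)$ and $h\cdot t=|z|$. Otherwise $|t|\ge3/4$ forces $|q|\ge1/2$, so (8) applies. With $a=2|z|$, it gives $h\in S^{m-1}$ and $h\cdot t=\sqrt{1-a^2}\,|q|+a^2/2\ge1/2$.

*Step 2: passing to the skeleton.* This is a simplicial approximation; compare [22]. Fix $\lambda>0$ and one $m$-chart $\tau$ of variation at most $\lambda$. In each cell $O$ of $\tau$ choose a site $x_O$. Let $v_O$ be a vertex of $L$ whose barycentric coordinate at $h(x_O)$ is largest.

That coordinate is at least $1/(\dim L+1)$. Since the cells are uniformly bounded, far enough along the sequence it is positive at $h(x)$ for all $x\in O$ and all $O$. Put
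$$
h'(x)=\sum_{c:\ \tau_c(x)>0}\tau_c(x)\,v_{O_c(x)},
$$
where $O_c(x)$ is the cell of colour $c$ containing $x$.

The point $h'(x)$ lies in the smallest simplex containing $h(x)$. It involves at most $m+1$ vertices, so it lies in $L^{(m)}$. Neighbours at which $\tau_c>0$ share their cell of colour $c$, so $h'$ has variation at most $\lambda$ in barycentric coordinates. Letting $\lambda\to0$ along a subsequence makes $h'$ slow.

*Step 3: restoring the boundary values.* By (9) and the choice of triangulation, $R(h')\cdot t\ge1/4$ wherever $|t|\ge3/4$. Set
$$
s=\frac{(1-\mu)R(h')+\mu t}{|(1-\mu)R(h')+\mu t|},\qquad\mu=\max\{0,\,4|t|-3\}.
$$
The denominator equals one where $\mu=0$. Elsewhere it is at least $1/4$, as the scalar product with $t$ shows. Thus $s:X\to S^{m-1}$ is slow, and $s=t$ wherever $|t|=1$.

Return to the coordinates of $\Delta^m$. The map $s$ takes values in $\partial\Delta^m$, and
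$$
s_c(x)>0\ \Longrightarrow\ t_c(x)>0 . \tag{10}
$$
Indeed, if $t_c(x)=0$, then $t(x)$ is on the boundary and $s(x)=t(x)$.

*Step 4: removing a colour.* Order the coordinates of $s(x)$ as $s_{(1)}\ge\dots\ge s_{(m+1)}=0$. Since $s_{(1)}\ge1/m$, the $m$ sets
$$
U_i=\{x:\ s_{(i)}(x)-s_{(i+1)}(x)\ge1/m^2\},\qquad i=1,\dots,m,
$$
cover $X$.

Given $r$, go far enough along the sequence that each coordinate of $s$ changes by less than $1/(2m^2)$ over distance $r$. Two sites of $U_i$ at distance at most $r$ then have the same $i$ leading colours. The corresponding coordinates stay positive along a shortest path between the two sites. By (10), every $r$-component of $U_i$ lies in a single cell of $t$.

These cells are uniformly bounded, so $\operatorname{asdim}X\le m-1$. This contradiction proves (b). ∎

## 5. Orientation from spin 1/2 carriers

For part (a), we follow the suggestion in [1] that a new orientation should lie between those already present. The difficulty is to interpolate with a bounded gradient for every choice of the frames. Property (2) allows this for up to $k+1$ frames, provided the rule is only required to be measurable in them.

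**Lemma 3.** *There are a constant $\Lambda$ and a Borel map $g\mapsto\Phi(\,\cdot\,;g)$ from $G^{k+1}$ to $C(\Delta^k,G)$ such that:*

1. *$\Phi(t;g)$ is $\Lambda$-Lipschitz in $t$;*
2. *$\Phi(t;ag_0,\dots,ag_k)=a\,\Phi(t;g_0,\dots,g_k)$ for all $a\in G$;*
3. *$\Phi(t;g)$ depends only on those $g_c$ for which $t_c>0$.*

*Proof.* We use induction over the faces, starting with $\Phi=g_c$ at the vertex $c$. Let $\sigma$ be a face of dimension $j$, with $1\le j\le k$ and first vertex $c$. Suppose $\Phi$ is defined on $\partial\sigma$.

The maps $u_g=g_c^{-1}\Phi(\,\cdot\,;g)|_{\partial\sigma}$ are uniformly Lipschitz, and are unchanged by a common rotation of the frames. By the Arzelà–Ascoli theorem, there is a finite list $u^1,u^2,\dots$ of them such that every $u_g$ is uniformly within half the injectivity radius of a member of the list. By (2), each $u^i$ has a continuous extension to $\sigma$, and hence a Lipschitz extension $\hat u^i$.

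Given $g$, take the first such $u^i$ and write $u_g=u^i\exp\xi_g$. The Lie algebra valued functions $\xi_g$ are uniformly bounded and uniformly Lipschitz. Extend $\xi_g$ to $\hat\xi_g$ linearly along rays from the barycentre of $\sigma$, with value zero there. Define
$$
\Phi(\,\cdot\,;g)|_\sigma=g_c\,\hat u^i\exp\hat\xi_g .
$$
This extends the boundary values. It is Borel and equivariant, and it involves only the frames at the vertices of $\sigma$. Its Lipschitz constant is bounded uniformly in $g$, because the list is finite. ∎

Next we need carriers for a frame. For $n=3$, take the mode $\mathbb C\oplus\mathbb C^2$ with vacuum $|0\rangle$, and the states
$$
|\psi_g\rangle=\tfrac1{\sqrt2}\big(|0\rangle+g|{\uparrow}\rangle\big),\qquad g\in SU(2). \tag{11}
$$
The off-diagonal block of $|\psi_g\rangle\langle\psi_g|$ determines $g$, including its sign. For other $n$, replace $\mathbb C^2$ by the space of matrices on a faithful unitary representation of $G$, acted on from the left, and replace $|{\uparrow}\rangle$ by the normalized identity.

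Tomography on $N$ copies of $\psi_g$ gives an estimate which converges to $g$ in probability. We make it covariant in the standard way [23]: draw a Haar-random $a\in G$, rotate the copies by $a^{-1}$, estimate, and multiply the estimate by $a$. The result has the form $g\zeta$. The law of the error $\zeta$ is independent of $g$, and $\zeta\to1$ in probability as $N\to\infty$.

*Proof of (a).* Given $\epsilon$, choose a $k$-chart $t$ of variation at most $\epsilon/(3\Lambda)$. Let the integer $b$ bound the diameters of its cells. In each cell $O$ choose one site as a source, and let it hold a purification of the invariant state
$$
\varrho_O=\int_G dg_O\ \big(|\psi_{g_O}\rangle\langle\psi_{g_O}|\big)^{\otimes N|O|}. \tag{12}
$$
The purification $\sqrt{\varrho_O}$, read as a vector in the product of the space with its conjugate, is invariant. For $n=3$ the conjugate modes are again copies of $\mathbb C\oplus\mathbb C^2$.

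Send a packet of $N$ modes from the source to each site of $O$, along a shortest path. Each packet has its own empty register at every later site of its path, and moves by swaps, which are invariant gates. The edges of $X$ can be split into $2\nu-1$ matchings, so all packets arrive within depth
$$
T=(2\nu-1)\,b .
$$
This does not depend on $N$. The number of modes at a site is bounded in terms of $\nu$, $b$ and $N$, so only finitely many representations occur.

A site $x$ receives one packet for each colour with $t_c(x)>0$. It estimates the corresponding frames, obtains $\hat g_x$, and outputs
$$
F_x=\Phi\big(t(x);\hat g_x\big). \tag{13}
$$
By Lemma 3, this is a well-defined covariant POVM.

Fix an edge $xy$. For each colour $c$, at most one cell contains $x$ or $y$. Let $g_c$ be the integration variable in (12) for that cell, or an independent Haar variable if there is no such cell. Then $g=(g_0,\dots,g_k)$ is Haar distributed. We have $\hat g_x=g\zeta_x$ and $\hat g_y=g\zeta_y$ componentwise, where the errors are independent of $g$ and unused entries have error $1$.

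By Lusin's theorem, translation is continuous in measure for Borel maps from a compact group to a separable metric space. Hence
$$
\sup_{t'\in\Delta^k}\rho\big(\Phi(t';g\zeta_x),\Phi(t';g)\big)\longrightarrow0
$$
in probability as $N\to\infty$, and likewise at $y$. The convergence is uniform over edges, because there are only finitely many possible sets of colours.

When both suprema are at most $\epsilon/3$, the Lipschitz bound gives $\rho(F_x,F_y)\le\epsilon$. So $p(\epsilon)\to0$ at the fixed depth $T$. ∎

## 6. Emergence of three-dimensional space

In physical space, a frame has as many axes as there are dimensions. With this identification, the theorem yields the dimension which was assumed in [1].

**Corollary 1.** *On a network of finite asymptotic dimension $n\ge2$, orientation with frames in $\mathrm{Spin}(n)$ emerges if and only if $n=3$.*

The criterion is not one of volume growth. Orientation emerges on every tree of bounded degree. It also emerges on the Cayley graph of the discrete Heisenberg group, which has asymptotic dimension three [11], although its balls grow like those of $\mathbb Z^4$. Growth does give a sufficient condition: a connected network whose balls uniformly have volume $o(r^4)$ has asymptotic dimension at most three [19].

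On lattices, the conclusion does not depend on including a spinor sign in the frames. Half-integer spin is then needed even though the outcomes are ordinary axes. The negative statements below are those that Kibble's argument [7] would suggest.

**Corollary 2.** *On $\mathbb Z^d$ with $d\ge2$, let $G=\mathrm{Spin}(d)$ and $\bar G=SO(d)$. Orientation emerges if and only if $d=3$. It never emerges if the rotation by $2\pi$ is required to act trivially on every $\mathcal H_x$.*

*Proof.* For $d=3$, project the outcomes of §5 to $SO(3)$.

In each negative case there is a map $\iota:S^i\to G$ with $i<d$ which is not null-homotopic in $SO(d)$. For $d=2$ it is the identity of the circle, and for $d\ge4$ it is the inclusion in (3). If the rotation by $2\pi$ acts trivially, the process is one for $G=SO(d)$, and we take a non-contractible loop.

Suppose orientation emerges. Apply Lemma 2 with $q(x)=\delta\,(x_1,\dots,x_{i+1})$. Restrict $f$ to a cube in $\mathbb Z^{i+1}\times\{0\}$, centred at the origin, with boundary in $\{|q|\ge1\}$. Interpolate the matrices $f(x)$ multilinearly and project to the nearest rotation. For small $\epsilon$ and $\delta$, this gives a continuous map from the solid cube to $SO(d)$ which is uniformly close to $\iota(q/|q|)$ on the boundary. So $\iota$ is null-homotopic in $SO(d)$, a contradiction. ∎

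This refines the role of spin 1/2. Sites holding fixed even numbers of spins can prepare singlets and distribute them by swaps. They then share the scalar product correlations discussed in [1]. By Corollary 2, no process of this kind makes orientation emerge on $\mathbb Z^3$. The additional resource in (11) is coherence between the absence and the presence of a spin 1/2.

The time required on $\mathbb Z^3$ is of order $1/\epsilon$. For the upper bound, covers by bricks in (4) give $b=O(1/\epsilon)$. For the lower bound, frames at distance $2T+1$ are independent and Haar distributed. With probability at least $1/2$, they differ by at least the median distance $\rho_0$ between two random frames. A union bound along a path then gives $(2T+1)\epsilon\ge\rho_0$ as soon as $p(\epsilon)<1/(4T+2)$.

Finally, it matters that the depth is fixed while the defects are removed. Take $n=3$ and a network of any finite asymptotic dimension $m$. Run the process of §5 with an $m$-chart of variation $\lambda$, replacing $\Phi$ by the normalized quaternion average $v/|v|$, where $v=\sum_ct_cg_c$.

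Apart from estimation errors, an edge fails only if $|v|=O(\lambda/\epsilon)$. Some $t_c$ is at least $1/(m+1)$, and conditioning on the other frames bounds the probability of this event by $O((\lambda/\epsilon)^3)$. It tends to zero with $\lambda$, at the price of a growing depth. Agreement with dilute defects is thus possible in every finite dimension.

## 7. Summary

On networks of bounded degree and finite asymptotic dimension, rotation invariant quantum interactions can produce a smooth spinor orientation with three or more axes exactly when the dimension is at most three. This decides the conjecture of [1] in the form given in §2. When the number of axes equals the dimension and exceeds one, it selects three dimensions of space, and spin 1/2 modes are then sufficient carriers.

Three limitations remain. First, the process of §5 is designed for the network, and we have not shown that a generic thermalizing dynamics behaves in the same way; the obstruction in (b) applies to all processes. Second, operators at different sites commute, as in spin networks, so fermionic carriers are not covered. Third, the theorem assumes that the dimension is finite. Lemma 2 does not, and for $n=3$ it shows that whenever orientation emerges, $S^3$ is a large scale absolute extensor of the network in the sense of [18]. We do not know whether orientation can emerge on a network of infinite asymptotic dimension.
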